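# Length minimizers of arbitrary filling multicurves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Girondo, González-Diez and Hidalgo proved that the length of a *uniform* filling multicurve is minimized at its Belyi surface. We determine the minimizer of *every* weighted filling multicurve. It is glued from explicit quadrilaterals, given by the unique solution of a system with one unknown per face. We also prove a sharp upper bound for the length on the Belyi surface, with equality exactly in the uniform case. Finally, for multicurves in general position with no triangular face, the Belyi surface minimizes length up to an absolute constant factor.

## 1. Introduction

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$. Let $\Gamma=\{\gamma_i\}$ be a filling multicurve in minimal position, whose components are primitive and pairwise non-homotopic as unoriented curves. It divides $\Sigma$ into *crossings*, *arcs* and disc *faces*. Sides and corners of faces are counted with multiplicity. We say that $\Gamma$ is in *general position* if, in addition, all crossings are double points. This can always be arranged by a homotopy.

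For weights $w_i>0$, put $\ell_\Gamma=\sum w_i\ell_{\gamma_i}$, a function on Teichmüller space. All weights are $1$ except in Theorem A and its proof. By Kerckhoff [Ke] and Wolpert [Wo], $\ell_\Gamma$ has exactly one critical point $X_\Gamma$, and this is its global minimum. Write $\ell_{\min}=\ell_\Gamma(X_\Gamma)$.

To define the *Belyi surface* $S_\Gamma$, subdivide barycentrically and make all the triangles congruent, with neighbours being mirror images. By the Riemann mapping theorem and Schwarz reflection, the conformal structure does not depend on the shape of the triangle. In general position, $S_\Gamma$ is the dual cell complex $Y$ built from unit squares, one for each crossing.

### Previous results

- Girondo, González-Diez and Hidalgo [GGH] proved that $X_\Gamma=S_\Gamma$ when $\Gamma$ is *uniform*: all crossings have the same degree and all faces have the same number of sides. They also treat a bipartite variant. For other $\Gamma$ they bound $\ell_{\min}$ using least common multiples of the degrees.
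- Behera and Parsad [BP] treated two non-uniform families, whose minimizers are triangle surfaces. Wang and Zhang [WZ] treated a family on the one-holed torus.
- For a curve with self-intersection number $k$, Aougab and Souto [AS] proved $\ell_{\min}\le 8\sqrt{(g-1)k}$.
- Gao, Wang and Wang [GWW] proved that $\ell_{\min}$ is at least half the perimeter of the regular right-angled $(8g-4)$-gon.
- For filling pairs of laminations, Choi, Rafi and Series [CRS] compared the length minimizer with the corresponding flat surface, with constants depending on the topology. The two can be arbitrarily far apart.
- Lam [La] characterized energy-minimizing geodesic graphs as weighted Delaunay decompositions.

### New results

Let $\Gamma$ be in general position, and let $u$ be a positive function on its faces. At a crossing $x$, let $F_1,\dots,F_4$ be the surrounding faces in counterclockwise order, not necessarily distinct, and put $u_i=u(F_i)$. Let $w$ be the weight of the strand between $F_1$ and $F_2$, and $w'$ the weight of the other strand. Call $u$ *admissible* if at every crossing
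$$|u_1-u_2+u_3-u_4|<2ww'.$$

For admissible $u$ there are a number $\eta>0$ and a counterclockwise parallelogram $y_1y_2y_3y_4\subset\mathbb R^2$, unique up to rotation about $0$, such that
$$|y_2-y_1|=w,\qquad |y_4-y_1|=w',\qquad \eta^2-|y_i|^2=u_i. \tag{1}$$
Indeed, put $a=y_2-y_1$, $b=y_4-y_1$, $\alpha=u_1-u_2-w^2$ and $\beta=u_1-u_4-w'^2$. The last four conditions then say
$$2a\cdot b=u_2+u_4-u_1-u_3,\quad 2y_1\cdot a=\alpha,\quad 2y_1\cdot b=\beta,\quad \eta^2=u_1+|y_1|^2 .$$

Let $Q_x(u)$ be the hyperbolic quadrilateral with vertices $y_i/\eta$ in the Klein disc. Its side $F_1F_2$ has length $d_{12}$, and its angle at $F_1$ is $\omega_1$, where
$$\cosh d_{12}=\frac{u_1+u_2+w^2}{2\sqrt{u_1u_2}},\qquad
\cos\omega_1=\frac{2u_1(u_2+u_4-u_1-u_3)+\alpha\beta}{\sqrt{(4w^2u_1+\alpha^2)(4w'^2u_1+\beta^2)}}. \tag{2}$$
The complete geodesics through its sides $F_1F_2$ and $F_4F_3$ are at distance
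$$D_x=\operatorname{artanh}(\nu\cdot y_4/\eta)-\operatorname{artanh}(\nu\cdot y_1/\eta),$$
where $\nu\perp a$ is the unit vector with $\nu\cdot b>0$. Define $D'_x$ in the same way for the other two sides.

**Theorem A.** *Let $\Gamma$ be any weighted filling multicurve, drawn in any general position. There is exactly one admissible $u$ such that*
$$\sum_{\text{corners of }F}\omega=2\pi\qquad\text{for every face }F. \tag{3}$$
*For this $u$, the quadrilaterals $Q_x(u)$, glued in the pattern of $Y$, form the minimizer $X_\Gamma$, and*
$$\ell_{\min}=\sum_x\,(wD_x+w'D_x').$$

The system is read off from any such drawing. One does not need to know the crossing pattern of the geodesics on $X_\Gamma$, which may be different and may have multiple points. The minimum depends only on which faces and weights surround each crossing, and not on the order of the corners around a face. I do not claim a closed formula for $u$ in general. Section 4 gives explicit answers for classes that contain those of [GGH] and [BP].

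The next two theorems compare $X_\Gamma$ with $S_\Gamma$ when $\Gamma$ need not be uniform.

**Theorem B.** *Suppose all crossings of $\Gamma$ have degree $2m$. Let $d$ be the number of arcs and $p$ the average number of sides of a face. Then*
$$\ell_{\min}\le\ell_\Gamma(S_\Gamma)\le 2d\operatorname{arcosh}\frac{\cos(\pi/p)}{\sin(\pi/2m)} .$$
*The second inequality is an equality if and only if $\Gamma$ is uniform, and then so is the first. In particular, if $\Gamma$ is in general position with $k$ crossings, then*
$$\ell_{\min}\le \ell_\Gamma(S_\Gamma)\le 4k\operatorname{arsinh}\sqrt{\sin\frac{\pi(g-1)}{k}}<4\sqrt{\pi(g-1)k}. \tag{4}$$

This replaces the least common multiple of the face degrees in [GGH] by their mean. It also improves the bound of [AS] for every $g$ and $k$.

**Theorem C.** *There is an absolute constant $C$, independent of the genus, with the following property. If $\Gamma$ is in general position and every face has at least four sides, then $\ell_\Gamma(S_\Gamma)\le C\,\ell_{\min}$.*

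This covers all filling pairs of simple multicurves. I do not know whether triangular faces can be allowed.

## 2. The balancing condition

Let $V=\mathbb R^{2,1}$, with $\langle(y,\eta),(y',\eta')\rangle=y\cdot y'-\eta\eta'$, and let $\mathbb H^2\subset V$ be the future unit hyperboloid. A marked hyperbolic structure $X$ identifies $\widetilde\Sigma$ with $\mathbb H^2$ and makes $\pi_1\Sigma$ act on $V$.

Orient the $\gamma_i$ and call their lifts *lines*. A line $L$ has a weight $w_L$ and an oriented geodesic *axis* with the same endpoints. Let $n_L$ be the unit spacelike vector orthogonal to the axis, with $\langle n_L,\cdot\rangle>0$ on its left.

**Lemma 1.** *Allow crossings of any degree. Then $X=X_\Gamma$ if and only if there is an equivariant map $F\mapsto v_F\in V$ on the lifted faces such that*
$$v_{\rm left}-v_{\rm right}=w_Ln_L \tag{5}$$
*across every arc of every line $L$. Such a map is unique.*

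*Proof.* The tangent space of Teichmüller space at $X$ is $H^1(\Sigma;\mathfrak{so}(2,1))\cong H^1(\Sigma;V)$. Up to a universal nonzero factor, the derivative of $\ell_\gamma$ along a cocycle $\tau$ is $\langle\tau(\gamma),n\rangle$, where $n$ is the left unit normal of the axis of $\gamma$ [GM]. So $d\ell_\Gamma$ is, up to that factor, evaluation on the twisted cycle $z=\sum w_i\,\gamma_i\otimes n_i$.

The pairing between $H^1(\Sigma;V)$ and $H_1(\Sigma;V)$ is perfect. Hence $X$ is critical exactly when $z$ bounds a $2$-chain in the cell structure given by $\Gamma$. This is condition (5). The difference of two solutions is a constant $\pi_1\Sigma$-invariant vector, so it is zero. ∎

The mechanism of Lemma 1 goes back to Mess [Me], and Lam [La] uses it for graphs. Attaching a parallelogram to each crossing is analogous to the rhombic embeddings of de Bruijn and of Kenyon and Schlenker [KS]. Using distances to an apex as unknowns follows Bobenko and Izmestiev [BI].

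We need the following standard fact.

> **(P)** In general position every line is embedded. Two lines meet if and only if their endpoints are linked, and then they meet once.

Indeed, every orbit of linked pairs of lines forces its own crossing. A small perturbation of a geodesic representative has no other crossings. By minimality, neither does $\Gamma$.

**Lemma 2.** *If $\Gamma$ is in general position, the vectors $v_F$ of Lemma 1 are future timelike.*

*Proof.* Put $n_{L,F}=n_L$ if $F$ lies to the left of $L$, and $n_{L,F}=-n_L$ otherwise. For $z\in\mathbb H^2$ define
$$h(z)=-\langle v_F,z\rangle-\sum_L w_L\max\{0,-\langle n_{L,F},z\rangle\}.$$
Lines stay within a bounded distance of their axes. A nonzero term therefore comes from an axis passing within bounded distance of the segment from $z$ to a fixed point of $F$. So the sum is locally finite.

By (5) and the identity $\max(0,-t)-\max(0,t)=-t$, the function $h$ is unchanged when $F$ is replaced by an adjacent face. Thus $h$ is independent of $F$ and is $\pi_1\Sigma$-invariant. Let it attain its minimum $c$ at $z_0$, and put
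$$v'=v_F-\sum_{L:\ \langle n_{L,F},z_0\rangle<0}w_Ln_{L,F}.$$
Then $-\langle v',z\rangle\ge h(z)\ge c$ for all $z$, with equality at $z_0$. Differentiating at $z_0$ gives $v'=cz_0$. So $c\cosh d(z,z_0)\ge h(z)\ge c$, and hence $c\ge0$.

If $c=0$ then $h\equiv0$. This is impossible, because $h$ is not differentiable at a point lying on exactly one axis. Therefore $-\langle v_F,z\rangle\ge h(z)\ge c>0$ on all of $\mathbb H^2$, which forces $v_F$ to be future timelike. ∎

## 3. Proof of Theorem A

In (1), the vectors $v_i=(y_i,\eta)$ form a parallelogram in a spacelike plane of $V$, and $\langle v_i,v_i\rangle=-u_i$. Its radial projection to $\mathbb H^2$ is $Q_x(u)$. The first formula in (2) follows by expanding $\langle v_2-v_1,v_2-v_1\rangle=w^2$. The second follows by projecting $a$ and $b$ to $v_1^\perp$.

**Existence.** Take $X=X_\Gamma$ and the map $v$ of Lemma 1. By Lemma 2, $u(F)=-\langle v_F,v_F\rangle$ is positive. Put $c_F=v_F/\sqrt{u(F)}\in\mathbb H^2$.

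At a lifted crossing write $v_i=v_{F_i}$. Equation (5) gives
$$v_2-v_1=v_3-v_4=wn,\qquad v_4-v_1=v_3-v_2=w'n',$$
where $n,n'$ are unit normals of the two axes. By (P), these axes cross at a point $o$. The sign of a single crossing is determined by the cyclic order of the four endpoints, so it is the same for the axes as for the lines. Hence $(n,n')$ is a positive basis of $o^\perp$.

In the splitting $V=o^\perp\oplus\mathbb Ro$ we therefore have $v_i=(y_i,\eta)$, where the $y_i$ form a nondegenerate counterclockwise parallelogram satisfying (1). So $u$ is admissible, and the four points $c_{F_i}$ span a positively oriented copy of $Q_x(u)$.

Map each square of $\widetilde Y$ homeomorphically onto its quadrilateral, equivariantly and consistently along edges. This induces a map $\Sigma\to X$ homotopic to the marking, hence of degree one. The quadrilaterals around $c_F$ are positively oriented and close up. Their angles therefore sum to $2\pi j_F$ for some integer $j_F\ge1$.

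Let $k$ and $f$ be the numbers of crossings and faces, so that $\chi(\Sigma)=f-k$. Then
$$2\pi k-2\pi\sum_Fj_F=\sum_x\operatorname{Area}Q_x=\operatorname{Area}X=2\pi(k-f).$$
Thus every $j_F$ equals $1$, and (3) holds.

**Every solution gives the minimizer.** Let $u$ be any admissible solution of (3). By (2), the sides to be glued have equal lengths. By (3), the result is a smooth marked hyperbolic surface $X_u$. Develop it into $\mathbb H^2$, let $c_F$ be the vertex dual to the lifted face $F$, and put $v_F=\sqrt{u(F)}\,c_F$. This map is equivariant. On each square it agrees, up to an isometry of $V$, with the parallelogram $(y_i,\eta)$.

Follow a line $L$ through the successive edges $e_j$ of $\widetilde Y$ that it crosses. Consecutive edges are opposite sides of a square. So $v_{\rm left}-v_{\rm right}$ is the same vector for all $e_j$, say $w_Ln$, where $n$ is a unit spacelike vector. Let $A=n^\perp\cap\mathbb H^2$, oriented so that $n$ points to its left.

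Consider one of these squares in its Klein chart, labelled so that $F_2$ and $F_3$ are on the left of $L$. Then $L$ enters through $F_4F_3$ and leaves through $F_1F_2$. The geodesic $A$ is the diameter perpendicular to $a$, with direction $-\nu$. It meets orthogonally first the complete geodesic through the entry side and then, a distance $D_x>0$ later, the one through the exit side.

The deck transformation that advances $L$ by one period fixes $n$ and shifts the $e_j$. It therefore translates $A$ forwards, by the sum of these distances over one period. So $A$ is the oriented axis of $L$, and $n=n_L$. Thus (5) holds, and $X_u=X_\Gamma$ by Lemma 1. Adding the translation lengths with their weights gives the formula for $\ell_{\min}$.

**Uniqueness.** We have shown that any solution has the form $u(F)=-\langle v_F,v_F\rangle$, where $v$ is the unique map of Lemma 1 on $X_\Gamma$. ∎

*Remark.* If the weights are algebraic, then so are the numbers $u(F)$. Indeed, by (2), the admissible $u$ whose angle sums all lie in $2\pi\mathbb Z$ form a semialgebraic set defined over the real algebraic numbers. The solution is an isolated point of this set.

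## 4. Explicit cases

Write $c_n=\cos(2\pi/n)$.

**Corollary 3.**

(a) *Allow crossings of any degrees. Suppose the corners of every face lie at crossings of degrees $2m_1,\dots,2m_n$, in an order that may depend on the face. Let $r>0$ solve*
$$\sum_{j}\arcsin\frac{\cos(\pi/2m_j)}{\cosh r}=\pi .$$
*Then $X_\Gamma$ is glued from regular polygons of side $2r$, one dual to each crossing. If there are $f$ faces, then*
$$\ell_{\min}=f\sum_j\operatorname{arsinh}\bigl(\tanh r\,\cot(\pi/2m_j)\bigr).$$

(b) *Suppose $\Gamma$ is in general position with $k$ crossings, each surrounded by faces with $p,q,p,q$ sides in that order. Then $\ell_{\min}=2k\operatorname{arcosh}(1+c_p+c_q)$.*

(c) *If instead the order is $p,p,q,q$, with $p,q\ge5$, then*
$$\ell_{\min}=k\Bigl(2\operatorname{arsinh}\sigma+\operatorname{arsinh}\frac{c_p}{\sigma}+\operatorname{arsinh}\frac{c_q}\sigma\Bigr),$$
*where $\sigma$ is the unique positive solution of*
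$$\frac{c_p}{\sqrt{\sigma^2+c_p^2}}+\frac{c_q}{\sqrt{\sigma^2+c_q^2}}=\frac{2\sigma}{\sqrt{1+\sigma^2}}.$$

Part (a) contains the uniform and bipartite theorems of [GGH], as well as every multicurve with one face. Both families in [BP] are of type (b).

*Proof.* (a) The sum decreases to $0$ as $r\to\infty$, and it exceeds $\pi$ at $r=0$ because $\chi(\Sigma)<0$. So $r$ exists and is unique. The equation says that the regular polygons fit together smoothly. Their apothems join up to realize $\Gamma$ by geodesics of the stated total length. Each dual edge is bisected perpendicularly by $\Gamma$. So if $c_F\in\mathbb H^2$ is the dual vertex of $F$, then $v_F=c_F/(2\sinh r)$ satisfies (5), and Lemma 1 applies.

For (b) and (c), note that a Euclidean rhombus in the Klein disc with vertices $z_i$ and side $1/\eta$ is $Q_x(u)$ for $u_i=\eta^2(1-|z_i|^2)$.

(b) Take the hyperbolic rhombus with angles $2\pi/p$ and $2\pi/q$, centred at $0$. It exists by Euler's formula, and it is also a Euclidean rhombus. Its inradius $D_x/2$ satisfies $\cosh^2(D_x/2)=\cos^2(\pi/p)+\cos^2(\pi/q)$.

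(c) Take the rectangle $[-\tanh s,\tanh s]\times[-\tanh t_p,\tanh t_q]$, where $\sinh s=\sigma$ and $\sinh s\sinh t_n=c_n$. By the formula for Lambert quadrilaterals, its angles are $2\pi/p,2\pi/p,2\pi/q,2\pi/q$. The equation for $\sigma$ says that it is a square. The distances between opposite sides are $2s$ and $t_p+t_q$.

In both cases $u_i$ depends only on the number of sides of $F_i$, and (3) holds. Theorem A applies. ∎

## 5. Proof of Theorem B

Let there be $k=d/m$ crossings and $f=2d/p$ faces. Euler's formula gives
$$4d\,\pi\Bigl(\frac12-\frac1{2m}-\frac1p\Bigr)=2\pi(d-k-f)=4\pi(g-1).$$
So there is a hyperbolic triangle with angles $\pi/2$, $\pi/2m$ and $\pi/p$. Build $S_\Gamma$ from $4d$ copies of it, placing these angles at arc midpoints, crossings and face centres respectively.

This gives a conformal metric $g_0$ of curvature $-1$ and area $4\pi(g-1)$. It is smooth except at the face centres. At the centre of an $n$-sided face it has cone angle $2\pi n/p$. The $g_0$-length $L_0$ of $\Gamma$ is the upper bound claimed in the theorem. All integrals and derivatives below refer to $g_0$.

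Write the smooth hyperbolic metric of $S_\Gamma$ as $\varphi^2g_0$. The two metrics have the same area, so $\int\varphi^2=\int1$. Away from the centres, the curvature equation $\Delta\log\varphi=\varphi^2-1$ gives
$$\Delta\varphi=\varphi^3-\varphi+|\nabla\varphi|^2/\varphi. \tag{6}$$

In each face let $\delta$ be the distance to the centre. Let $r$ be its value at the arc midpoints, which is the same for all faces. Put
$$\psi=\frac{\cosh\delta-1}{2\sinh r},\qquad c=\frac1{\sinh r}.$$
Then $\psi$ is nonnegative and continuous on $\Sigma$, and $\Delta\psi=2\psi+c$ inside each face. The normal derivative of $\cosh\delta$ along a geodesic at distance $r$ from the centre is the constant $\sinh r$. So the outward normal derivative of $\psi$ is $1/2$ along every side of every face.

Apply Green's formula to $\varphi$ and $\psi$ on each face, with a disc of radius $\varepsilon$ about the centre removed. Near the centre of an $n$-sided face there is a conformal coordinate $\zeta$ with $\tanh(\delta/2)=|\zeta|^{n/p}$. Hence $\varphi=O(\delta^{p/n-1})$ and $|\nabla\varphi|=O(\delta^{p/n-2})$. The small circle therefore contributes $O(\varepsilon^{p/n+1})$, which tends to $0$.

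When we sum over the faces, the terms $\psi\,\partial_\nu\varphi$ cancel along $\Gamma$. We obtain
$$\int_\Gamma\varphi\,ds=\int_\Sigma\varphi\,(2\psi+c)-\int_\Sigma\psi\,\Delta\varphi .$$
The same computation with $1$ in place of $\varphi$ gives $L_0=\int_\Sigma(2\psi+c)$. Subtract, and use (6) together with $\int(1-\varphi)=\frac12\int(1-\varphi)^2$. The result is
$$L_0-\int_\Gamma\varphi\,ds=\frac c2\int_\Sigma(\varphi-1)^2+\int_\Sigma\psi\Bigl((\varphi-1)^2(\varphi+2)+\frac{|\nabla\varphi|^2}{\varphi}\Bigr)\ \ge\ 0 .$$
Since $\ell_\Gamma(S_\Gamma)\le\int_\Gamma\varphi\,ds$, the bound follows.

Equality forces $\varphi\equiv1$. Then $g_0$ is smooth, so every face has $p$ sides. Conversely, if $\Gamma$ is uniform, then $g_0$ is the metric of Corollary 3(a), and both inequalities are equalities.

For $m=2$ we have $d=2k$ and $2\pi/p=\pi/2-\pi(g-1)/k$, which gives (4). ∎

**Corollary 4.** *If $\Gamma$ is in general position with $f$ faces, triangles allowed, then*
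$$\ell_\Gamma(S_\Gamma)\le\Bigl(1+\frac{f-1}{2g-1}\Bigr)\ell_{\min}.$$

*Proof.* The function $s(p)=2\operatorname{arcosh}(\sqrt2\cos(\pi/p))$ is increasing, and $p=4+(8g-8)/f\le8g-4$. Theorem B gives $\ell_\Gamma(S_\Gamma)\le2k\,s(8g-4)$, where $k=2g-2+f$. The bound of [GWW] is $\ell_{\min}\ge(4g-2)\,s(8g-4)$. ∎

## 6. Proof of Theorem C

The symbol $\lesssim$ hides only absolute constants. Give $Y$ its flat metric, and write the hyperbolic metric of $S_\Gamma$ as $\rho$ times the flat one. By hypothesis, every vertex of $Y$ has degree at least $4$.

For a surface $U$ of finite type, let $\chi_-(U)$ be the sum of $\max(0,-\chi)$ over its components. We use the following standard consequence of the additivity of Euler characteristic.

> **(M)** If $U\subset U'$ and each component of $U$ is $\pi_1$-injective in $U'$, then $\chi_-(U)\le\chi_-(U')$.

For a subcomplex $W\subset Y$, let $a(W)$ be its number of squares. Let $b(W)$ be the number of pairs consisting of a square not in $W$ and a side of that square lying in $W$.

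**Lemma 5.** *For every subcomplex $W$ and every $\lambda\ge1$,*
$$\int_Y\min(\rho,1/\lambda)^2\,dA\ \lesssim\ \frac{a(W)}{\lambda^2}+\frac{b(W)}\lambda+\chi_-(Y\setminus W).$$

*Proof.* Put $\kappa=\chi_-(Y\setminus W)$. If $W$ is empty, the claim follows from Gauss–Bonnet. So assume $W\ne\emptyset$.

*Step 1: neighbourhoods of $W$.* This is a discrete version of the Fiala–Hartman estimate for parallel sets. For a subcomplex $Z$, let $n_0,n_1,n_2$ count the vertices, edges and squares outside $Z$. Put
$$\chi_Z=\chi(Y\setminus Z)=n_0-n_1+n_2,\qquad \mu(Z)=n_2-n_0 .$$
Since $4n_2=2n_1+b(Z)$, we have $\mu(Z)=b(Z)/2-\chi_Z$. Let $N(Z)$ count the corners lying in $Z$ of squares outside $Z$. All degrees are at least $4$, so
$$0\le N(Z)\le4\mu(Z). \tag{7}$$

The *hull* of $Z$ is obtained by adding every cell all of whose vertices lie in $Z$. Taking the hull lowers $\mu$ by the number of squares added. Let $Z_0$ be the hull of $W$. Inductively, let $Z_j'$ be the union of the closed squares meeting $Z_j$, and let $Z_{j+1}$ be the hull of $Z'_j$.

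Every component of each of these complexes meets $W$. Their complements are therefore $\pi_1$-injective in $Y\setminus W$. By (M), $-\chi_Z\le\kappa$ for each of them.

Fix $Z=Z_j$ and $Z'=Z'_j$. Let $s_1,s_2,s_2',s_3$ count the squares having exactly one, two adjacent, two opposite, or three corners in $Z$. Since $Z$ is its own hull,
$$N(Z)=s_1+2s_2+2s_2'+3s_3,\qquad b(Z)=s_2+2s_3.$$
An edge counted by $b(Z')$ has no endpoint in $Z$, and the square on its other side meets $Z$. Hence, using (7),
$$b(Z')\le2s_1+s_2\le2N(Z)-3b(Z)\le b(Z)-8\chi_Z .$$
It follows that
$$\mu(Z')\le\mu(Z)-3\chi_Z-\chi_{Z'}\le\mu(Z)+4\kappa .$$

Put $t=\lceil\lambda\rceil$ and $M=b(W)/2+(4t+1)\kappa$. Up to stage $t$ we have $\mu\le M$. By (7), each passage from $Z_j$ to $Z'_j$ adds at most $4M$ squares. Since $\mu\ge0$, all the hull operations together add at most $M$ squares. So the number $E$ of squares of $Z_t$ outside $W$ satisfies
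$$E\le(4t+1)M\lesssim\lambda\,b(W)+\lambda^2\kappa. \tag{8}$$

*Step 2: a spectral inequality.* Let $\xi:Y\to[0,1]$ be Lipschitz and zero on $W$. We claim that
$$\int\xi^2\rho^2\,dA\le4\int|\nabla\xi|^2\,dA+2\pi\kappa. \tag{9}$$
By approximating with $\max(\xi-\varepsilon,0)$, we may assume that $\xi$ has compact support in $Y\setminus W$. By the Schwarz lemma and conformal invariance of the Dirichlet integral, it suffices to prove (9) for the complete hyperbolic metric of $Y\setminus W$.

On a component with trivial or cyclic fundamental group, the bottom of the spectrum is $1/4$, so $\int\xi^2\le4\int|\nabla\xi|^2$. The same inequality holds on each funnel, by doubling it across its geodesic boundary. What remains is the union of the convex cores, cusps included, and this has area $2\pi\kappa$. This proves (9).

*Step 3: a cutoff.* Give a vertex that first appears in $Z_j$ the value $\xi=\min(j/t,1)$, and extend $\xi$ bilinearly over the squares. Then $\xi=0$ on $W$, $\xi=1$ outside $Z_t$, and $\int|\nabla\xi|^2\,dA\le2E/\lambda^2$. Also
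$$\int\min(\rho,1/\lambda)^2\,dA\le\frac{a(W)+E}{\lambda^2}+\int\xi^2\rho^2\,dA .$$
Now apply (8) and (9). ∎

Put $X=X_\Gamma$ and $\ell=\ell_{\min}$.

**Lemma 6.** *There are subcomplexes $W_\lambda\subset Y$, for $\lambda>0$, such that*
$$\int_0^\infty\Bigl(\frac{a(W_\lambda)}{\lambda^2}+\frac{b(W_\lambda)}\lambda+\chi_-(Y\setminus W_\lambda)\Bigr)d\lambda\lesssim\ell .$$

*Proof.* We first show that $\Gamma$ may be taken geodesic on $X$. By (P), three pairwise crossing lines would bound a disc with three convex corners. Euler's formula would then give $\sum(4-n_F)=1$, where the sum is over the faces in that disc and $n_F$ is the number of sides. This contradicts $n_F\ge4$.

So the lines crossing a given line are pairwise disjoint, and their order along it is determined by their endpoints. The same is true of the axes. The lines and the axes therefore form equivariantly isomorphic ribbon graphs. Extending this isomorphism over the faces identifies $\Gamma$ with its geodesic representative.

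Define an invariant function on $\mathbb H^2$ by
$$H(z)=\sum_L\frac1{\cosh^2 d(z,L)}=\sum_L\frac1{1+\langle n_L,z\rangle^2}.$$
The number of lines within distance $R$ of a point grows at most like $e^R$, so the series converges with all its derivatives. Termwise differentiation and integration in Fermi coordinates give
$$|\nabla H|\le2H,\qquad\|\operatorname{Hess}H\|\le8H,\qquad\int_XH=\pi\ell .$$

Let $W^0_\lambda\subset Y$ be the subcomplex dual to those crossings, closed arcs and closed faces that meet $\{H\le\lambda\}$. Obtain $W_\lambda$ by deleting the components of $W^0_\lambda$ that lie in a disc. This does not increase $a$ or $b$. We estimate the three terms in turn.

*The first term* integrates to at most $\sum_x1/H(x)$, where $x$ runs over the crossings. The unit ball about $z\in\mathbb H^2$ meets $\lesssim H(z)$ lines. It therefore contains $\lesssim H(z)^2$ crossings, and at each of them $H\ge e^{-2}H(z)$. So the sum of $1/H$ over these crossings is $\lesssim H(z)$. Integrating over a fundamental domain gives $\sum_x1/H(x)\lesssim\ell$.

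*The second term.* A pair counted by $b(W^0_\lambda)$ corresponds to an arc $e$ and an end $x$ of $e$ with $\min_eH\le\lambda<H(x)$. It contributes $\log(H(x)/\min_eH)\le2\operatorname{length}(e)$ to the integral. The total is at most $4\ell$.

*The third term.* Let $\lambda$ be a regular value of $H$, and put $U_\lambda=\{H>\lambda\}\subset X$. The set $Y\setminus W_\lambda^0$ is an open regular neighbourhood of the union of the closed cells of $\Gamma$ contained in $U_\lambda$. So it can be isotoped into $U_\lambda$.

Add to both surfaces all discs bounded by their boundary circles. This preserves the inclusion, makes both surfaces $\pi_1$-injective in $\Sigma$, and does not increase $\chi_-$. The first surface becomes $Y\setminus W_\lambda$. Hence $\chi_-(Y\setminus W_\lambda)\le\chi_-(U_\lambda)$ by (M).

Gauss–Bonnet, applied to each component, gives
$$2\pi\chi_-(U_\lambda)\le\operatorname{Area}(U_\lambda)+\int_{\{H=\lambda\}}\frac{\|\operatorname{Hess}H\|}{|\nabla H|}\,ds .$$
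By the coarea formula, the integral of the right side over $\lambda$ is at most $\int_X(H+\|\operatorname{Hess}H\|)\le9\pi\ell$. ∎

*Proof of Theorem C.* Each $\gamma_i$ is the midline of an immersed flat strip of width $1$ in $Y$, foliated by curves homotopic to $\gamma_i$. These strips cover each square twice. Averaging over the leaves gives
$$\ell_\Gamma(S_\Gamma)\le2\int_Y\rho\,dA=\int_0^\infty\!\!\int_Y\min(\rho,1/\lambda)^2\,dA\,d\lambda .$$
By Lemmas 5 and 6, the range $\lambda\ge1$ contributes $\lesssim\ell$. The range $\lambda\le1$ contributes at most $\int\rho^2\,dA=\operatorname{Area}X$. This is at most $2\ell$, because each face on $X$ has area less than its perimeter. ∎
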